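\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Zeros on the Circle and Control of Discrete Systems]{Zeros on the Unit Circle and Control of Nonlinear Discrete Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos found the range of multipliers over which one delayed feedback control with $N$ coefficients can stabilize the 1-cycles or the 2-cycles of a map of the line. The sharp thresholds are $-\cot^2\frac{\pi}{2(N+1)}$ and $-N^2$. We give a short, self-contained proof of these results. To each control we attach a polynomial whose zeros all lie on the unit circle. The intermediate value theorem locates the zeros, and a comparison with roots of unity gives the sharp constants. The proof uses neither a variational argument nor Fej\'er's inequalities.
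\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ott, Grebogi, and Yorke \cite{ogy}, a standard way to suppress chaos has been to stabilize one of the unstable periodic orbits of the system. Pyragas \cite{pyragas} proposed doing this with a feedback built from earlier states. For discrete systems, Ushio \cite{ushio} found limitations of that scheme, and Morg\"ul \cite{morgul} studied its stability through a characteristic polynomial.

Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos \cite{dhkks} treat a feedback with several delays. To stabilize a $T$-cycle of $f:\mathbb R\to\mathbb R$, they use the system
$$x(k+1)=a_1f(x(k))+a_2f(x(k-T))+\cdots+a_Nf(x(k-(N-1)T)).$$
We call $a=(a_1,\ldots,a_N)\in\mathbb R^N$ \emph{admissible} if $a_1+\cdots+a_N=1$. A cycle with multiplier $\mu$ has the characteristic polynomial
$$p(\lambda)=\lambda^{(N-1)T+1}-\mu\left(a_1\lambda^{N-1}+\cdots+a_{N-1}\lambda+a_N\right)^T .$$
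One wants a single admissible $a$ that makes $p$ \emph{Schur stable}, meaning that all its roots lie in the open unit disc $\DD$, for as long an interval of multipliers as possible. The main results of \cite{dhkks} settle this for $T=1$ and $T=2$. Throughout, $N\geq1$ is fixed.

\begin{thm}\label{t1}
If $T=1$ and $-\cot^2\frac{\pi}{2(N+1)}<\tilde\mu<1$, then some admissible $a$ makes $p$ Schur stable for all $\mu\in(\tilde\mu,1)$.
\end{thm}

\begin{thm}\label{t2}
If $T=1$ and $\tilde\mu<-\cot^2\frac{\pi}{2(N+1)}$, then no admissible $a$ makes $p$ Schur stable for all $\mu\in(\tilde\mu,1)$.
\end{thm}

\begin{thm}\label{t3}
If $T=2$ and $-N^2<\tilde\mu<1$, then some admissible $a$ makes $p$ Schur stable for all $\mu\in(\tilde\mu,1)$.
\end{thm}

\begin{thm}\label{t4}
If $T=2$ and $\tilde\mu<-N^2$, then no admissible $a$ makes $p$ Schur stable for all $\mu\in(\tilde\mu,1)$.
\end{thm}

The difficulty is in Theorems \ref{t2} and \ref{t4}. The proof in \cite{dhkks}, which goes back to \cite{dk,dkks}, first obtains an optimal control from a coefficient bound and semicontinuity. It then shows, by moving zeros in three separate cases for each $T$, that an associated trigonometric polynomial has constant sign. Finally it applies two inequalities of Fej\'er \cite{fejer}. A second approach is through the theory of maximal polynomial ranges of C\'ordova and Ruscheweyh \cite{cr1,cr2}, which Solyanik \cite{sol} connected with stabilization. That theory rests on a structure theorem for extremal polynomials. As we recall it, \cite{cr2} treats the plane slit along real rays, and so contains the extremal bounds in another form.

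Our proof works directly with an arbitrary control. From the control we form a polynomial $P$ that omits the negative axis on the unit circle, and we combine $P$ with its reciprocal polynomial. The combination has all its zeros on the circle, so its modulus at $1$ is the product of the distances from $1$ to these zeros. Since $|\Arg P|<\pi$, the zeros cannot stray far from equally spaced points, and the resulting bound on the product is sharp.

Combining a polynomial with its reciprocal, and counting zeros by following the argument, are classical devices (see \cite{rs}). The reduction in Section 2, the optimal coefficients, and their perturbation are those of \cite{dhkks}. For $T=1$ the coefficients are those of a polynomial of Suffridge \cite{suff}. Our contribution is the product estimate in Sections 4 and 5, which we have not seen used for this problem. No result of the papers above is assumed.

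\section{Preliminaries}

We first state the two extremal problems behind Theorems \ref{t1}--\ref{t4}. Given a vector $a^0$ and $\epsilon>0$, write
$$a^\epsilon=\frac{(a_1^0+\epsilon,\,a_2^0,\ldots,a_N^0)}{1+\epsilon}.$$
If $a^0$ is admissible with positive entries, then so is $a^\epsilon$.

\begin{thm}\label{t5}
For admissible $a$, put
$$C(t)=\sum_{j=1}^Na_j\cos jt,\qquad S(t)=\sum_{j=1}^Na_j\sin jt,$$
and $\rho_1(a)=\min\{C(t):S(t)=0\}$. Then
$$\sup_a\rho_1(a)=\lim_{\epsilon\to0^+}\rho_1(a^\epsilon)=-\tan^2\frac{\pi}{2(N+1)},$$
where $a^0$ is the admissible vector with entries
$$a_j^0=2\tan\frac{\pi}{2(N+1)}\left(1-\frac{j}{N+1}\right)\sin\frac{\pi j}{N+1}.$$
\end{thm}

\begin{thm}\label{t6}
For admissible $a$, put
$$C(t)=\sum_{j=1}^Na_j\cos(2j-1)t,\qquad S(t)=\sum_{j=1}^Na_j\sin(2j-1)t,$$
and $\rho_2(a)=\max\{|S(t)|:C(t)=0\}$. Then
$$\inf_a\rho_2(a)=\lim_{\epsilon\to0^+}\rho_2(a^\epsilon)=\frac1N,$$
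where $a^0$ is the admissible vector with entries $a_j^0=(2(N-j)+1)/N^2$.
\end{thm}

These are Theorems 5 and 6 of \cite{dhkks}. The first is printed there with $t\in[0,\pi)$, but $t=\pi$ must be allowed, as it is in the proof given there. The second is stated there for $-(\inf\{S(t):C(t)=0\})^2$, which equals $-\rho_2(a)^2$ because $C$ is even and $S$ is odd.

\begin{proof}[Deduction of Theorems \ref{t1}--\ref{t4}]
Let $F(z)=z(a_1+a_2z+\cdots+a_Nz^{N-1})^T$, so that
$$p(\lambda)=\lambda^{(N-1)T+1}\bigl(1-\mu F(1/\lambda)\bigr).$$
For $\mu\neq0$, then, $p$ has a root on $\partial\DD$ exactly when $1/\mu\in F(\partial\DD)$. Let $m(a)$ be the least real number in $F(\partial\DD)$. If $T=1$, then $F(e^{it})=C(t)+iS(t)$ and $m(a)=\rho_1(a)$. If $T=2$, then $F(e^{2it})=(C(t)+iS(t))^2$ and $m(a)=-\rho_2(a)^2$. Let $M$ be $\cot^2\frac{\pi}{2(N+1)}$ or $N^2$, respectively. By Theorems \ref{t5} and \ref{t6}, $m(a)\leq-1/M$ for every admissible $a$, and $m(a^\epsilon)\to-1/M$.

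For any admissible $a$, the multiplier $\mu=1/m(a)$ lies in $[-M,0)$ and gives $p$ a root on $\partial\DD$. This proves Theorems \ref{t2} and \ref{t4}.

For Theorems \ref{t1} and \ref{t3} we may assume $-M<\tilde\mu<0$. Take $a=a^\epsilon$ with $\epsilon$ so small that $m(a)>1/\tilde\mu$. The $a_j$ are positive, so $|F|\leq1$ on $\partial\DD$. All real values of $F$ on $\partial\DD$ therefore lie in $(1/\tilde\mu,1]$, and $p$ has no root on $\partial\DD$ for any $\mu\in(\tilde\mu,1)$. The roots of the monic polynomial $p$ depend continuously on $\mu$ and are all $0$ when $\mu=0$. Hence they stay in $\DD$.
\end{proof}

To check the optimal coefficients we use the Fej\'er kernel and its conjugate. For $t\notin2\pi\mathbb Z$,
\begin{align}
K_n(t)&:=1+2\sum_{j=1}^{n-1}\Bigl(1-\frac jn\Bigr)\cos jt=\frac{\sin^2(nt/2)}{n\sin^2(t/2)},\label{K}\\
L_n(t)&:=2\sum_{j=1}^{n-1}\Bigl(1-\frac jn\Bigr)\sin jt=\cot\frac t2-\frac{\sin nt}{2n\sin^2(t/2)}.\label{L}
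\end{align}
Both formulas follow by putting $z=e^{it}$ in
$$\sum_{j=1}^{n-1}\Bigl(1-\frac jn\Bigr)z^j=\frac{z}{1-z}-\frac{z(1-z^n)}{n(1-z)^2}.$$

\section{Factorization on the Unit Circle}

One lemma serves for both values of $T$. We write $\Arg$ for the principal argument, which is continuous off $(-\infty,0]$ and there takes values in $(-\pi,\pi)$.

\begin{lem}\label{l1}
Let $P$ be a complex polynomial of degree less than $n$, with $P(0)=1$, that takes no value in $(-\infty,0]$ on $\partial\DD$. Fix $\gamma\in\mathbb R$ and put
$$\varphi(t)=\frac{nt}{2}-\Arg P(e^{it}),\qquad Z=\{e^{it}:\varphi(t)\in\gamma+\pi\mathbb Z\}.$$
Then $Z$ has exactly $n$ points, and for all real $t$
$$\prod_{\zeta\in Z}|e^{it}-\zeta|=2\,\bigl|P(e^{it})\sin(\varphi(t)-\gamma)\bigr|.$$
\end{lem}

\begin{proof}
The polynomial
$$Q(z)=e^{-i\gamma}z^n\,\overline{P(1/\bar z)}-e^{i\gamma}P(z)$$
has degree $n$ and leading coefficient $e^{-i\gamma}$. Since $P(e^{it})=|P(e^{it})|\,e^{int/2}e^{-i\varphi(t)}$, we have
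$$Q(e^{it})=2ie^{int/2}\,|P(e^{it})|\sin(\varphi(t)-\gamma),$$
so $Q$ vanishes on $Z$. The function $\varphi$ is continuous and $\varphi(2\pi)=\varphi(0)+n\pi$. It therefore takes at least $n$ values of $\gamma+\pi\mathbb Z$ on $[0,2\pi)$, and $Z$ has at least $n$ points. Hence $Z$ has exactly $n$ points and $Q(z)=e^{-i\gamma}\prod_{\zeta\in Z}(z-\zeta)$. Now take absolute values.
\end{proof}

\section{The $T=1$ case}

\begin{proof}[Proof of Theorem \ref{t5}]
Put $n=N+1$ and $\alpha=\pi/n$.

\medskip
\noindent\emph{The bound.}
Let $a$ be admissible and let $c>0$ satisfy $-c<\rho_1(a)$. To prove $\rho_1(a)\leq-\tan^2(\alpha/2)$, it suffices to show that $c\geq\tan^2(\alpha/2)$. The polynomial
$$P(z)=1+\frac1c\sum_{j=1}^Na_jz^j$$
is positive at every point of $\partial\DD$ where it is real, so Lemma \ref{l1} applies. Take $\gamma=\pi/2$. Since $P(1)=1+1/c$ and $\varphi(0)=0$, we get
\begin{equation}\label{prod1}
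2\Bigl(1+\frac1c\Bigr)=\prod_{\zeta\in Z}|1-\zeta|.
\end{equation}

Let $k\geq1$ be an integer with $s_k:=(2k+1)\alpha<\pi$. Because $|\Arg P|<\pi$,
$$\varphi(s_k)>\bigl(k-\tfrac12\bigr)\pi,\qquad \varphi(-s_k)<-\bigl(k-\tfrac12\bigr)\pi .$$
So on $[-s_k,s_k]$ the function $\varphi$ takes the $2k$ values $\pm\frac12\pi,\pm\frac32\pi,\ldots,\pm(k-\frac12)\pi$. Thus at least $2k$ points of $Z$ satisfy $|1-\zeta|\leq|1-e^{is_k}|$.

Arrange the $n$ factors in \eqref{prod1} in increasing order. For each such $k$, those in positions $2k-1$ and $2k$ are at most $|1-e^{\pm is_k}|$. All the remaining factors are at most $2$. The points $e^{\pm is_k}$, together with $-1$ if $n$ is odd, are the $n-2$ roots of $\omega^n=-1$ other than $e^{\pm i\alpha}$. Since $\prod_{\omega^n=-1}|1-\omega|=1^n+1=2$, it follows that
$$2\Bigl(1+\frac1c\Bigr)\leq 2^2\cdot\frac{\prod_{\omega^n=-1}|1-\omega|}{|1-e^{i\alpha}|^2}=\frac{2}{\sin^2(\alpha/2)}.$$
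That is, $c\geq\tan^2(\alpha/2)$.

\medskip
\noindent\emph{Sharpness.}
Let $C^0,S^0$ and $C^\epsilon,S^\epsilon$ be the polynomials belonging to $a^0$ and $a^\epsilon$. By \eqref{L},
$$C^0(0)=\tan\frac\alpha2\,L_n(\alpha)=1,\qquad C^0(\pi)=\tan\frac\alpha2\,L_n(\alpha+\pi)=-\tan^2\frac\alpha2 .$$
In particular, $a^0$ is admissible. By \eqref{K}, for $t\in(0,\pi)$ with $t\neq\alpha$,
\begin{align*}
S^0(t)&=\frac12\tan\frac\alpha2\,\bigl(K_n(t-\alpha)-K_n(t+\alpha)\bigr)\\
&=\frac{\tan\frac\alpha2\,\cos^2\frac{nt}2}{2n}\left(\frac1{\sin^2\frac{t-\alpha}2}-\frac1{\sin^2\frac{t+\alpha}2}\right)\geq0,
\end{align*}
since $\sin^2\frac{t+\alpha}2-\sin^2\frac{t-\alpha}2=\sin t\sin\alpha>0$. By continuity $S^0(\alpha)\geq0$ as well. Hence $S^\epsilon(t)=(S^0(t)+\epsilon\sin t)/(1+\epsilon)$ is positive on $(0,\pi)$, and $S^\epsilon$ vanishes only at multiples of $\pi$. Therefore
$$\rho_1(a^\epsilon)=C^\epsilon(\pi)=-\frac{\tan^2(\alpha/2)+\epsilon}{1+\epsilon},$$
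which tends to $-\tan^2(\alpha/2)$ as $\epsilon\to0^+$.
\end{proof}

\section{The $T=2$ case}

\begin{proof}[Proof of Theorem \ref{t6}]
\emph{The bound.}
Let $a$ be admissible and let $c>\rho_2(a)$. It suffices to show that $c\geq1/N$. Put
$$P(z)=1+\frac ic\sum_{j=1}^Na_jz^{2j-1},\qquad\text{so that}\qquad P(e^{it})=1-\frac{S(t)}c+i\,\frac{C(t)}c .$$
Again $P$ is positive at every point of $\partial\DD$ where it is real. Apply Lemma \ref{l1} with $n=2N$ and $\gamma=0$. At $t=0$ and at $t=\pi$ we have
$$|P(e^{it})\sin\varphi(t)|=|\operatorname{Im}P(e^{it})|=1/c.$$
Multiplying the two resulting identities gives
\begin{equation}\label{prod2}
\frac4{c^2}=\prod_{\zeta\in Z}|1-\zeta^2|.
\end{equation}

Let $k\geq1$ be an integer with $s_k:=k\pi/N<\pi/2$, and let $t_0$ be $0$ or $\pi$. We have
$$\varphi(t_0\pm s_k)=Nt_0\pm k\pi-\Arg P(e^{i(t_0\pm s_k)}).$$
Since $C(t_0+s_k)=C(t_0-s_k)$, the two values of $P$ here have the same imaginary part. Their arguments are thus both in $[0,\pi)$ or both in $(-\pi,0]$. Accordingly, the image of $[t_0-s_k,t_0+s_k]$ under $\varphi-Nt_0$ contains $[-k\pi,(k-1)\pi]$ or $[-(k-1)\pi,k\pi]$. Each of these intervals contains $2k$ multiples of $\pi$. So $Z$ has at least $2k$ points on each of the two disjoint arcs $\{\pm e^{it}:|t|\leq s_k\}$. Thus at least $4k$ points of $Z$ satisfy $|1-\zeta^2|\leq2\sin s_k$.

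Arrange the $2N$ factors in \eqref{prod2} in increasing order. For each such $k$, those in positions $4k-3,\ldots,4k$ are at most $2\sin s_k$. All the remaining factors are at most $2$. Now list the numbers $2\sin(j\pi/N)$, $1\leq j\leq N-1$, twice each. Every $2\sin s_k$ occurs four times among these $2N-2$ entries, and any other entry equals $2$. Hence
$$\frac4{c^2}\leq2^2\left(\prod_{j=1}^{N-1}2\sin\frac{j\pi}N\right)^2=4N^2,$$
because the product in parentheses is $\prod_{j=1}^{N-1}|1-e^{2\pi ij/N}|$, the value of $1+z+\cdots+z^{N-1}$ at $z=1$. That is, $c\geq1/N$.

\medskip
\noindent\emph{Sharpness.}
Write $b_j=1-j/N$, so that $a_j^0=(b_{j-1}+b_j)/N$. With $C^0,S^0,C^\epsilon,S^\epsilon$ as before, we have
$$C^0(t)=\frac1NK_N(2t)\cos t,\qquad S^0\Bigl(\frac\pi2\Bigr)=\frac1N\sum_{j=1}^N(-1)^{j-1}(b_{j-1}+b_j)=\frac1N .$$
Since $K_N(0)=N$, the vector $a^0$ is admissible. Since $K_N\geq0$, the polynomial
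$$C^\epsilon(t)=\frac{K_N(2t)/N+\epsilon}{1+\epsilon}\,\cos t$$
vanishes only at odd multiples of $\pi/2$. Therefore
$$\rho_2(a^\epsilon)=S^\epsilon\Bigl(\frac\pi2\Bigr)=\frac{1/N+\epsilon}{1+\epsilon},$$
which tends to $1/N$ as $\epsilon\to0^+$.
\end{proof}

\section{Future Directions}

The bound in Section 4 does not use that the $a_j$ are real, so Theorem \ref{t2} also holds for complex coefficients with sum $1$. In Section 5 real coefficients are used to make $C$ even.

We do not treat the cases $T\geq3$, which are raised in \cite{dhkks}. Lemma \ref{l1} is still available there: if $c>0$ and $F$ omits $(-\infty,-c^T]$ on $\partial\DD$, then the lemma applies to
$$P(z)=1-\frac{e^{-i\pi/T}}{c}\sum_{j=1}^Na_jz^{(j-1)T+1}.$$
We do not know whether its zero set $Z$ can be located precisely enough to give the sharp threshold.

\begin{thebibliography}{99}

\bibitem{cr1} A. C\'ordova and S. Ruscheweyh, \emph{On maximal ranges of polynomial spaces in the unit disk}, Constr. Approx. \textbf{5} (1989), 309--327.

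\bibitem{cr2} A. C\'ordova and S. Ruscheweyh, \emph{On the maximal range problem for slit domains}, in Computational Methods and Function Theory, Lecture Notes in Math. 1435, Springer, 1990, 33--44.

\bibitem{dhkks} D. Dmitrishin, P. Hagelstein, A. Khamitova, A. Korenovskyi, and A. Stokolos, \emph{Fej\'er polynomials and control of nonlinear discrete systems}, arXiv:1804.04537.

\bibitem{dk} D. Dmitrishin and A. Khamitova, \emph{Extremal trigonometric polynomials and the problem of optimal stabilization of chaos}, arXiv:1303.6321.

\bibitem{dkks} D. Dmitrishin, A. Khamitova, A. Korenovskyi, and A. Stokolos, \emph{Optimal stabilization of a cycle in nonlinear discrete systems}, arXiv:1307.7369; \emph{Fej\'er and Suffridge polynomials in the delayed feedback control theory}, arXiv:1408.0163.

\bibitem{fejer} L. Fej\'er, \emph{\"Uber trigonometrische Polynome}, J. Reine Angew. Math. \textbf{146} (1916), 53--82.

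\bibitem{morgul} \"O. Morg\"ul, \emph{On the stability of delayed feedback controllers}, Phys. Lett. A \textbf{314} (2003), 278--285.

\bibitem{ogy} E. Ott, C. Grebogi, and J. A. Yorke, \emph{Controlling chaos}, Phys. Rev. Lett. \textbf{64} (1990), 1196--1199.

\bibitem{pyragas} K. Pyragas, \emph{Continuous control of chaos by self-controlling feedback}, Phys. Lett. A \textbf{170} (1992), 421--428.

\bibitem{rs} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{sol} A. Solyanik, \emph{A-stabilization and the ranges of complex polynomials on the unit disk}, arXiv:1701.04784.

\bibitem{suff} T. J. Suffridge, \emph{On univalent polynomials}, J. London Math. Soc. \textbf{44} (1969), 496--504.

\bibitem{ushio} T. Ushio, \emph{Limitation of delayed feedback control in nonlinear discrete-time systems}, IEEE Trans. Circuits Systems I \textbf{43} (1996), 815--816.

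\end{thebibliography}

\end{document}
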